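\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pd}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tv}{\tilde{v}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{Static hedging of path-dependent claims:\\
Curved double barriers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A double barrier option with exponentially moving barriers has the same
price as a single European claim, which serves as its static hedge. In
this article we determine for which curved barriers in a lognormal market
this remains true. Let $t$ be the variance to maturity and $w(t)$ the
logarithmic width of the corridor. Suppose that the log-barriers are
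holomorphic at $t=0$ and on the complex disc with diameter $(0,T)$. We
show that all claims depending on the final price and on the barrier
touched first have exact static hedges, at all horizons up to $T$, if and
only if $\Re(w(t)/t)>0$ on this disc. The hedge is unique, and we
construct it. For plain knock-out options we find two obstructions which
apply to individual contracts. They give the exact hedging horizon for
every quadratic width. They also show that a widening corridor can defeat
static hedging: for $w=1+t^3$ every knock-out has a static hedge up to
$T=2$, and no nonzero knock-out has one beyond.
\end{abstract}

\section{Introduction}

Hoogland and Neumann~\cite{HN} price path-dependent options by writing
them in terms of tradables and using the symmetries of the pricing PDE.
Their double barrier formulae extend those of Kunitomo and
Ikeda~\cite{KI} to all positions of the strike. Each formula is a series
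of European claims with the maturity of the option. So it gives more than
a price. It gives a portfolio that is bought once, and is worth zero
whenever a barrier is touched. The construction requires barriers that
move exponentially, because only then is reflection in a barrier a
symmetry of the PDE.

In this article we show that the portfolio can exist when the symmetry
does not, and we find out when. For holomorphic barriers the answer is
that \emph{static hedging of all double barrier claims is possible
precisely when the width of the corridor, divided by the variance to
maturity, has positive real part on a complex disc}. The position of the
corridor does not enter the condition. For exponential barriers it only
says that the barriers do not cross.

Exact hedges with a single maturity are known in several other
situations. Flat single and double barriers are treated by put-call
symmetry in Refs.~\cite{CC,CL,CLL}. The weak reflection principle of
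Refs.~\cite{CN,BN} does without symmetry, for one flat barrier and
time-homogeneous dynamics. Double barriers of general shape can be priced
by Volterra equations~\cite{Mij,IM}, and there are general hedges which
use a continuum of maturities or of auxiliary barrier
options~\cite{AAE,ABI}. These methods do not decide whether one European
payoff suffices.

In probability the same question appears as the inverse method of images.
Lerche~\cite{Ler} and Kahale~\cite{Kah} obtain one- and two-sided curved
barriers from given images, and ask which barriers arise in this way.
Christensen, Hallmann and Klein~\cite{CHK} give sufficient conditions for
a concave barrier to have a positive image measure. Our result is a
necessary and sufficient condition for the two-sided problem with signed
images and arbitrary claims. On the PDE side, local reflection across an
analytic arc is classical~\cite{Hill,Col}, and continuation to the whole
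line is studied for fixed boundaries in Ref.~\cite{FCD}. A hedge needs in
addition an initial value on the whole line, with a growth that leaves its
price finite. This is where the two barriers interact. We know of no
earlier criterion of this kind.

The article is organized as follows. In Section~\ref{sec:static} we define
the claims and state the criterion. In Section~\ref{sec:solutions} we
build solutions of the PDE from data on a curve, and show how to recognize
European prices among them. In Section~\ref{sec:double} we construct the
hedge and prove that the criterion is necessary. Section~\ref{sec:knock}
deals with rebates, plain knock-outs and examples. The last section lists
what remains open.

\section{Tradables and static hedging}
\label{sec:static}

Consider two lognormal tradables $S$ and $P$ with deterministic relative
volatility $\sigma$. We measure time by $t$, the integral of $\sigma^2$
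over the remaining life of the contract. As in Ref.~\cite{HN}, a price is
homogeneous of degree one in $S$ and $P$. We may therefore write it as
\[
V=P\,u(x,t),\qquad x=\log(S/P)-\half t ,
\]
and the pricing PDE becomes $u_t=\half u_{xx}$. A holomorphic solution of
this equation will be called \emph{caloric}. The European claim which pays
$Pg(x)$ corresponds to
\[
u_g(x,t)=\frac1{\sqrt{2\pi t}}\int_\R e^{-(x-x')^2/2t}g(x')\,dx' .
\]
Given a horizon $T<\infty$, we admit the payoffs in
\[
\cE_T=\Big\{g:\ \|g\|_a^2\equiv\int_\R|g(x)|^2e^{-ax^2}dx<\infty
\ \text{ for all } a>1/T\Big\}.
\]
Their prices are finite for $t<T$. Gaussian growth has to be allowed,
since it already occurs for two converging exponential barriers. The space
$\cE_T$ is a Fr\'echet space. It is harmless to allow complex payoffs,
since real and imaginary parts can be hedged separately.

For $g\in\cE_T$ the integral makes sense for complex $x$, and for $t$ in
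\[
D_T=\{t\in\C:\ \Re(1/t)>1/T\},
\]
the open disc with diameter $(0,T)$. The function $u_g$ is caloric on
$\C\times D_T$, and depends continuously on $g$, uniformly on compact
sets. As $t\downarrow0$ we have $u_g(\cdot,t)\to g$ in
$L^2_{\rm loc}(\R)$.

\subsection{Corridor claims}

Let the barriers be $x=L(t)$ and $x=U(t)$, with
\[
w(t)\equiv U(t)-L(t)>0\qquad(0\le t<T).
\]
The barriers of Refs.~\cite{HN,KI} are the case of affine $L$ and $U$.
Deterministic continuous dividends shift both functions by the same
amount. We call a function \emph{regular} if it is holomorphic on $D_T$
and near $0$, and real on $[0,T)$. We assume throughout that $L$ and $U$
are regular. Real entire functions are regular for every $T$.

A \emph{corridor claim} is a triple $(f,g_L,g_U)$ with
$f\in L^2(L(0),U(0))$ and $g_L,g_U\in\cE_T$. In units of $P$, it pays $f$
at maturity if no barrier has been touched. It pays $g_L$ if the lower
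barrier was touched first, and $g_U$ if the upper one was. Thus $(f,0,0)$
is a knock-out, $(0,g,g)$ a knock-in, and $(0,0,1)$ a first-touch digital.

A \emph{static hedge} of the claim is a payoff $g\in\cE_T$ such that $g=f$
a.e.\ on $(L(0),U(0))$, and
\begin{equation}
\label{eq:hedge}
u_g(L(t),t)=u_{g_L}(L(t),t),\qquad u_g(U(t),t)=u_{g_U}(U(t),t)
\end{equation}
for $0<t<T$. One holds $g$, and at the first touch exchanges it at no cost
for $g_L$ or $g_U$. Until then the claim is worth $Pu_g$. By analytic
continuation, Eq.~\eqref{eq:hedge} holds on all of $D_T$.

A claim has at most one static hedge. Indeed, let $g$ hedge $(0,0,0)$, let
$(x,t)$ lie in the corridor, and let $B$ be a Brownian motion. Stopping
the closed martingale $u_g(x+B_s,t-s)$ at the first touch or at maturity
gives $u_g(x,t)=0$. Hence $u_g$ vanishes identically, and $g=0$.

\subsection{The criterion}

We say that the corridor is \emph{hedgeable at $T$} if every corridor
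claim with $g_L,g_U\in\cE_T$ has a static hedge in $\cE_T$.

\begin{theorem}
\label{th:main}
Let $L$ and $U$ be regular. The corridor is hedgeable at every horizon
$T'\le T$ if and only if
\begin{equation}
\label{eq:crit}
\Re\frac{w(t)}{t}>0\qquad\text{for all }t\in D_T .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:double}. It also shows that, once
the condition fails at some horizon, hedgeability fails at all larger
horizons below $T$, apart from a discrete set at most.

\section{Solutions from data on a curve}
\label{sec:solutions}

\subsection{Prescribing value and delta}

A caloric function is determined by its value and its $x$-derivative along
a curve. This is classical (see Ref.~\cite{Wid} for straight lines). We
include the argument because we need a uniform estimate.

\begin{lemma}
\label{le:side}
Let $b,p_0,p_1$ be holomorphic on an open set $\Omega\subset\C$. There is
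a unique caloric $u$ on $\C\times\Omega$ with $u(b(t),t)=p_0(t)$ and
$u_x(b(t),t)=p_1(t)$. If $|b'|\le M$ on a disc $\Delta\subset\Omega$ with
centre $t_0$ and radius $r$, then for every $R$
\[
\sup_{|\eta|\le R}\big(|u|+|u_x|\big)(b(t_0)+\eta,t_0)
\le C(M,r,R)\big(\|p_0\|_{L^2(\Delta)}+\|p_1\|_{L^2(\Delta)}\big).
\]
The same holds for the equation $u_t=-\half u_{xx}$.
\end{lemma}

To prove this, write $u(b(t)+\eta,t)=\sum c_n(t)\eta^n/n!$. The problem is
equivalent to
\[
c_0=p_0,\qquad c_1=p_1,\qquad c_{n+2}=\pm2(c_n'-b'c_{n+1}),
\]
which gives uniqueness. The coefficient $c_n$ is a sum of at most $2^n$
terms. Each arises from $p_0$ or $p_1$ by at most $n/2$ differentiations
and at most $n$ multiplications by $\pm2$ or $\pm2b'$. Start on the disc
of radius $r/2$, where $p_0$ and $p_1$ are bounded in terms of their
$L^2(\Delta)$ norms. At each differentiation, shrink the radius by $r/2n$
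and apply Cauchy's estimate. On the disc of radius $r/4$ this bounds
$|c_n|$ by $C^{n+1}n^{n/2}$ times those norms. So the series converges for
all $\eta$, and the estimate follows.

\subsection{Recognizing European claims}

Not every caloric function is a price. To single out those that are, we
use a weighted Bergman norm. Identities between such norms and initial
values for the heat equation go back to Ref.~\cite{AHS}. The link between
Gaussian growth and complex time is also familiar from Borel
summation~\cite{LMS}.

We will always write $z=1/t$. For $a>1/T$ let $D(a)=D_{1/a}$, which
corresponds to the half-plane $\Re z>a$. Its closure lies in
$D_T\cup\{0\}$, so regular functions are bounded on it. With $dA$ the area
element, put
\[
[F]_a^2=\int_{D(a)}\frac{|F|^2}{\sqrt{\Re t}}\,dA(t)
=\int_{\Re z>a}\frac{|t^{3/2}F|^2}{\sqrt{\Re z}}\,dA(z).
\]
Let $\cB$ be the space of holomorphic $F$ on $D_T$ with $[F]_a<\infty$ for
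all $a>1/T$. For functions with values in a Hilbert space $H$ we write
$\cB(H)$. We need three facts, of which the first two also hold for
$\cB(H)$.

\begin{enumerate}
\item[(B1)] On $D(a)$ we have $|t|^2\le\Re t/a$. The vertical chord at
$\Re t=r$ therefore has length at most $2\sqrt{r/a}$. In particular,
$|F|\le C(\Re t)^{-1/4}$ implies $[F]_a<\infty$.

\item[(B2)] Let $a-r>1/T$. Suppose that at each $z$ with $\Re z>a$,
$|t^{3/2}F_1|$ is at most a fixed constant times the $L^2$ norm of
$t^{3/2}F_2$ on the $z$-disc of radius $r$ around $z$. Then
$[F_1]_a\le C[F_2]_{a-r}$, by Fubini's theorem. Since
$t^{3/2}\,t^2F_t=-(\pd_z+\frac32t)(t^{3/2}F)$, Cauchy's estimate now shows
that $t^2\pd_t$ maps $\cB$ into itself.

\item[(B3)] We have $F\in\cB$ if and only if
\begin{equation}
\label{eq:pw}
t^{3/2}F(t)=\int_0^\infty\eta\,\psi(\eta)e^{-z\eta^2/2}\,d\eta ,
\end{equation}
where $\int_0^\infty|\psi|^2e^{-a\eta^2}d\eta<\infty$ for all $a>1/T$.
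Each of the two norms at $a$ is controlled by the other one at any
$a'\in(1/T,a)$.
\end{enumerate}

To check (B3), apply Plancherel's formula in the variable
$\lambda=\eta^2/2$. For $F$ of the form \eqref{eq:pw} it gives
\[
[F]_a^2=4\pi\int_0^\infty|\psi(\eta)|^2
\Big(\int_{\eta\sqrt a}^\infty e^{-\nu^2}d\nu\Big)d\eta ,
\]
and the comparison of norms follows. Conversely, let $F\in\cB$. By
subharmonicity, the squared $L^2$ norm of $t^{3/2}F$ on the line $\Re z=r$
is $O(\sqrt r)$ for $r\ge a$. The Paley--Wiener theorem for strips gives
$t^{3/2}F=\int_\R e^{-z\lambda}\chi(\lambda)d\lambda$, with
$\int|\chi|^2e^{-2r\lambda}d\lambda=O(\sqrt r)$. Letting $r\to\infty$
shows that $\chi=0$ for $\lambda<0$, which is Eq.~\eqref{eq:pw}.

For a caloric $u$ on $\C\times D_T$ and a regular curve $b$, define
\[
N_a(u;b)=[u]_a+[u_x]_a+[t\,u_{xx}]_a ,
\]
where the three functions are evaluated at $(b(t),t)$.

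\begin{lemma}
\label{le:euro}
(i) Let $u=u_g$ with $g\in\cE_T$, and let $a>1/T$. Along the curves
$b=L+yw$ we have, uniformly for $0\le y\le1$ and $t\in D(a)$,
\[
|u|\le C(\Re t)^{-1/4},\qquad |u_x|\le C(\Re t)^{-3/4},\qquad
[u_x]_a\le C .
\]
(ii) Let $b_0,b_1$ be regular, with $b_0(0)\ne b_1(0)$. Let $u$ be caloric
on $\C\times D_T$, with $N_a(u;b_j)<\infty$ for $j=0,1$ and all $a>1/T$.
Then $u=u_g$ for some $g\in\cE_T$, and
\[
\|g\|_a\le C\big(N_{a'}(u;b_0)+N_{a'}(u;b_1)\big)\qquad(1/T<a'<a).
\]
\end{lemma}

The proof uses Appell's symmetry of the PDE~\cite{Wid}. Given $b$, put
$x_0=b(0)$ and
\[
\Psi(\xi,z)=t^{1/2}e^{t\xi^2/2}\,u(x_0+t\xi,t).
\]
Then $\Psi_z=-\half\Psi_{\xi\xi}$, and
\begin{equation}
\label{eq:appell}
\begin{aligned}
\Psi_\xi&=t^{3/2}e^{t\xi^2/2}\,(u_x+\xi u),\\
\Psi_{\xi\xi}&=t^{3/2}e^{t\xi^2/2}\,
\big(u+t(u_{xx}+2\xi u_x+\xi^2u)\big).
\end{aligned}
\end{equation}
The curve $b$ becomes $\xi=\beta(z)=(b(t)-x_0)/t$. Both $\beta$ and
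$d\beta/dz$ are bounded on each half-plane $\Re z\ge a$. Apply
Lemma~\ref{le:side} to the solution $\Psi_\xi$, starting from either of
the curves $\xi=0$ and $\xi=\beta(z)$, and then use (B2). We find that
\emph{the pair $t^{-3/2}(\Psi_\xi,\Psi_{\xi\xi})$ lies in $\cB^2$ on one
of these curves if and only if it does so on the other}. The norms control
each other, with an arbitrarily small loss in $a$.

For $u=u_g$ we have
\begin{equation}
\label{eq:psig}
\Psi(\xi,z)=\frac1{\sqrt{2\pi}}\int_\R
e^{\xi\eta-z\eta^2/2}g(x_0+\eta)\,d\eta .
\end{equation}
For bounded $\xi$ and $\Re z>a$, the Cauchy--Schwarz inequality gives
$|\Psi|\le C(\Re z)^{-1/4}$ and $|\Psi_\xi|\le C(\Re z)^{-3/4}$. Since
$\Re z=\Re t/|t|^2$, these yield the pointwise bounds in (i). By (B3) the
pair lies in $\cB^2$ on $\xi=0$, hence also on $\xi=\beta$. So
$u_x+\beta u\in\cB$ along $b$, while $u\in\cB$ by (B1). All constants are
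uniform in $y$. This proves (i).

For (ii), take $b=b_0$. By Eq.~\eqref{eq:appell} the pair lies in $\cB^2$
on $\xi=\beta$, hence also on $\xi=0$. So $\sqrt{2\pi}\,\Psi_\xi(0,z)$ and
$\sqrt{2\pi}\,\Psi_{\xi\xi}(0,z)$ are integrals of the form
\eqref{eq:pw}, with functions $\psi_1$ and $\psi_2$. Define $G_0\in\cE_T$
by
\[
G_0(x_0\pm\eta)=\half\big(\eta\psi_1(\eta)\pm\psi_2(\eta)\big),
\qquad\eta>0 .
\]
The integral \eqref{eq:psig} for $G_0$ has the same value and derivative
on $\xi=0$ as $\Psi_\xi$. By Lemma~\ref{le:side} it equals $\Psi_\xi$. In
the original variables this reads
\[
u_{G_0}=t\,u_x+(x-b_0(0))\,u .
\]
The curve $b_1$ gives a payoff $G_1$ in the same way. Subtracting the two
identities, we obtain $u=u_g$ with $g=(G_0-G_1)/(b_1(0)-b_0(0))$. The norm
estimate follows from those used along the way.

\subsection{Straightening the corridor}

On a simply connected domain where $L$ and $U$ are holomorphic and
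$w\ne0$, put
\[
v(y,t)=e^{\phi(y,t)}\,u(L+yw,t),\qquad \phi=wL'y+\half ww'y^2 .
\]
We call $v$ the \emph{straightened form} of $u$. Substitution turns the
PDE into
\begin{equation}
\label{eq:flat}
w^2v_t=\half v_{yy}+qv,\qquad
q=w^2\phi_t-\half\phi_y^2-\half\phi_{yy}.
\end{equation}
The barriers are now $y=0$ and $y=1$, and $q$ is a polynomial in $y$ with
holomorphic coefficients. The natural clock for this equation is
\[
\theta(t)=\int_0^t\frac{dt'}{w(t')^2}.
\]
Let $H=L^2(0,1)$, and let $H^2$ be the usual Sobolev space on $(0,1)$. Let
$\cA=\half\pd_y^2$ with zero boundary conditions. Expansion in sines shows
that, for $\Re\zeta>0$,
\begin{equation}
\label{eq:semi}
\|e^{\zeta\cA}\|\le1,\qquad
\|\pd_ye^{\zeta\cA}\|\le(\Re\zeta)^{-1/2}.
\end{equation}

\begin{lemma}
\label{le:ext}
Every solution of Eq.~\eqref{eq:flat} which is holomorphic in $t$ with
values in $H^2$ is the straightened form of a caloric function defined for
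all $x\in\C$.
\end{lemma}

Indeed, Lemma~\ref{le:side} provides a caloric function whose straightened
form has the same value and derivative at $y=0$. The difference $d$
satisfies
\[
d(y,t)=2\int_0^y(y-y')\,(w^2d_t-qd)(y',t)\,dy' .
\]
Iterating $n$ times and using Cauchy's estimate as before gives, locally
in $t$, $|d|\le C^nn^n/(2n)!$. Hence $d=0$.

We will also need local propagation in complex time. Let $\theta$ map a
domain $Q$ conformally onto a disc, with $q$ bounded on $[0,1]\times Q$.
For $t_0\in Q$ put
\[
Q(t_0)=\{t\in Q:\ \Re\theta(t)>\Re\theta(t_0)\}.
\]
Using $\theta$ as the variable, and integrating along straight segments
from $\theta_0=\theta(t_0)$, consider
\[
v(\theta)=e^{(\theta-\theta_0)\cA}h+
\int_{\theta_0}^{\theta}e^{(\theta-\theta')\cA}(qv)(\theta')\,d\theta',
\qquad h\in H .
\]
The $n$th term of the Picard series is bounded by $C^n\|h\|/n!$. Its sum
$v(t)=R(t,t_0)h$ is holomorphic on $Q(t_0)$, is bounded by $C\|h\|$, and
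tends to $h$ along the segments. Differentiating its sine coefficients
shows that $v(t)$ lies in the domain of $\cA$, with $\cA v=w^2v_t-qv$. So
$v$ solves Eq.~\eqref{eq:flat} with zero boundary values. Moreover
$R(t,t_0)$ is bounded from $H$ to $H^2$, and so it is \emph{compact} on
$H$.

Any holomorphic solution with zero boundary values, on a neighbourhood of
$t_0$ in $Q$ that is convex in $\theta$, satisfies the same integral
equation. It therefore equals $R(t,t_0)v(t_0)$ where both are defined.
This implies that $R(t_1,t_0)$ is \emph{injective}. For if
$R(t_1,t_0)h=0$, the solution vanishes on $Q(t_1)$, hence on $Q(t_0)$, and
so $h=0$.

\section{Curved double barriers}
\label{sec:double}

Equation~\eqref{eq:flat} can be solved along any complex path on which
$\Re\theta$ increases. This is the idea behind Theorem~\ref{th:main}.
Condition~\eqref{eq:crit} supplies such a path from $0$ to each point of
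the disc. When it fails, $\Re\theta$ has a local minimum on the boundary
of the disc away from $0$, and this minimum obstructs the hedge.

\subsection{Constructing the hedge}

Assume \eqref{eq:crit}. Since the condition passes to smaller discs, it is
enough to show that the corridor is hedgeable at $T$. Fix a claim and a
number $a>1/T$. All estimates below are for $t\in D(a)$, with constants
that may depend on $a$ and on the claim. We write $\asymp$ for two-sided
bounds, and $w_0=w(0)$.

\paragraph{The paths.}
Let $W(z)=w(t)/t$. Then $W=w_0z+O(1)$ for $\Re z\ge a$. The function
$\Re W$ is positive and harmonic for $\Re z>1/T$, so its Herglotz
representation gives $\Re W\ge w_0(\Re z-1/T)$. Consequently
\[
\Re W\ge\delta\Re z,\qquad |W|\asymp|z|\qquad(\Re z\ge a)
\]
for some $\delta>0$. In particular $|w|\asymp1$.

Consider the flow $dz_s/ds=W(z_s)$ starting at $z$. It exists for all
$s\ge0$, and $\Re z_s\ge e^{\delta s}\Re z$. It is a semigroup of
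holomorphic self-maps of the kind studied by Berkson and Porta~\cite{BP}.
Both $\log z_s$ and $\log\Re z_s$ have $s$-derivative
$w_0+O(e^{-\delta s})$. For $t_s=1/z_s$ we conclude that
\begin{equation}
\label{eq:flow}
|t_s|\asymp e^{-w_0s}|t|,\qquad
\Re t_s\asymp e^{-w_0s}\Re t,\qquad
\Big|\frac{\pd t_s}{\pd t}\Big|
=\Big|\frac{t_sw(t_s)}{t\,w(t)}\Big|\asymp e^{-w_0s}.
\end{equation}
The map $t\mapsto t_s$ is injective and sends $D(a)$ into itself. A change
of variables therefore gives
\begin{equation}
\label{eq:comp}
[F(t_s)]_a\le Ce^{3w_0s/4}[F]_a .
\end{equation}
Put $\kappa(t)=t/w(t)=1/W$. Then $|\kappa|\asymp|t|$, and
$\Re\kappa=\Re W/|W|^2\ge c\Re t$. Since $d\theta(t_s)/ds=-\kappa(t_s)$,
the increment $\Theta_s=\theta(t)-\theta(t_s)$ satisfies
\begin{equation}
\label{eq:clock}
\Re\Theta_s\ge c\min(s,1)\Re t,\qquad\text{and so}\qquad
\Re\theta(t)\ge c\Re t .
\end{equation}

\paragraph{The price in the corridor.}
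Let $v_L$ and $v_U$ be the straightened forms of $u_{g_L}$ and $u_{g_U}$.
We look for a solution of the form
\begin{equation}
\label{eq:ansatz}
v=(1-y)v_L+y\,v_U+\tv ,
\end{equation}
where $\tv$ vanishes at $y=0$ and $y=1$. It has to solve
\begin{equation}
\label{eq:source}
w^2\tv_t=\cA\tv+q\tv+F,\qquad F=\pd_y(v_U-v_L),
\end{equation}
with initial value $h=e^{\phi(y,0)}\big(f-(1-y)g_L-y\,g_U\big)\in H$. Here
the payoffs are evaluated at $L(0)+yw_0$. By Lemma~\ref{le:euro}(i), the
functions $v_L,v_U$ and their $y$-derivatives lie in $\cB(H)$, and
$\|F(t)\|\le C(\Re t)^{-3/4}$.

Duhamel's formula along the flow reads
\begin{equation}
\label{eq:duh}
\tv=e^{\theta\cA}h+J(q\tv+F),\qquad
(J\psi)(t)=\int_0^\infty e^{\Theta_s\cA}\psi(t_s)\,\kappa(t_s)\,ds .
\end{equation}
We solve it by the series
\begin{equation}
\label{eq:series}
\tv=\sum_{n=0}^\infty(Jq)^n\big(e^{\theta\cA}h+JF\big).
\end{equation}
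From Eqs.~\eqref{eq:semi}, \eqref{eq:flow} and (B1) we get
\[
\|JF(t)\|\le C|t|(\Re t)^{-3/4}\int_0^\infty e^{-w_0s/4}ds
\le C(\Re t)^{-1/4}.
\]
The $n$th term of the series is an integral over flow times
$0<s_1<\dots<s_n$. Its integrand is bounded by
\[
C(\Re t)^{-1/4}e^{w_0s_n/4}\prod_{j=1}^nC|t|e^{-w_0s_j}.
\]
Hence this term is at most $C(\Re t)^{-1/4}(C|t|)^n/n!$. The terms are
holomorphic and do not depend on $a$. So $\tv$ is holomorphic on $D_T$
with values in $H$, and $\|\tv\|\le C(\Re t)^{-1/4}$.

For real $t$ the flow stays on the real axis. There Eq.~\eqref{eq:duh} is
the ordinary Duhamel formula, with integration variable $t_s\in(0,t)$.
Each sine coefficient of $\tv$ thus satisfies Eq.~\eqref{eq:source} for
real $t$, and by analytic continuation on $D_T$. It follows that $\tv(t)$
lies in the domain of $\cA$, and that $\cA\tv$ is holomorphic. Also
$\|J(q\tv+F)\|=O(t^{1/4})$ as $t\downarrow0$, so $\tv(t)\to h$.

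By Lemma~\ref{le:ext}, $v$ is the straightened form of a caloric function
$u$ on $\C\times D_T$. It takes the required values on both barriers, and
$v(\cdot,t)$ tends in $H$ to the straightened form of $f$.

\paragraph{The payoff.}
It remains to show that $u$ is a European price. Let $h_k$ be the
coefficients of $h$ in the orthonormal sine basis. By
Eq.~\eqref{eq:clock} and the chord bound in (B1),
\[
[\pd_ye^{\theta\cA}h]_a^2
\le C\sum_k|h_k|^2\int_0^\infty k^2e^{-ck^2r}dr\le C\|h\|^2 .
\]
For $\psi=q\tv+F\in\cB(H)$, Eqs.~\eqref{eq:semi}, \eqref{eq:flow} and
\eqref{eq:clock} give
\[
\|\pd_yJ\psi(t)\|\le C\frac{|t|}{\sqrt{\Re t}}
\int_0^\infty\frac{e^{-w_0s}}{\sqrt{\min(s,1)}}\,\|\psi(t_s)\|\,ds .
\]
The factor in front is bounded, by (B1). Minkowski's inequality and
Eq.~\eqref{eq:comp} then yield
\[
[\pd_yJ\psi]_a\le C[\psi]_a
\int_0^\infty\frac{e^{-w_0s/4}}{\sqrt{\min(s,1)}}\,ds<\infty .
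\]
So $v$ and $v_y$ lie in $\cB(H)$. By (B2) the same is true of
\[
t^2v_{yyy}=2w^2\,t^2\pd_tv_y-2t^2(qv)_y .
\]
For $|t|\le T$ we have the interpolation inequality
$|t|\,\|v_{yy}\|\le C(\|v_y\|+|t|^2\|v_{yyy}\|)$, so $t\,v_{yy}\in\cB(H)$
as well.

Now apply Fubini's theorem along a sequence $a\downarrow1/T$. For almost
every $y\in(0,1)$ we find $N_a(u;L+yw)<\infty$ for all $a>1/T$. Choose two
such values of $y$. Lemma~\ref{le:euro}(ii) gives $u=u_g$ with
$g\in\cE_T$. Letting $t\downarrow0$ shows that $g=f$ on $(L(0),U(0))$.
Thus $g$ is the static hedge, and \eqref{eq:crit} is sufficient.

\subsection{The recipe}

The construction can be summarized in three steps.
\begin{enumerate}
\item Check the sign of $\Re(w/t)$ on $D_T$.
\item Compute the price $u$ from Eqs.~\eqref{eq:ansatz} and
\eqref{eq:series}. The series converges at a factorial rate.
\item Read off the hedge from the value and the delta at a single level
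$x_0$, by inverting the Laplace transforms
\begin{align*}
\int_0^\infty\big(g(x_0+\eta)+g(x_0-\eta)\big)e^{-\eta^2/2t}d\eta
&=\sqrt{2\pi t}\;u(x_0,t),\\
\int_0^\infty\eta\big(g(x_0+\eta)-g(x_0-\eta)\big)e^{-\eta^2/2t}d\eta
&=\sqrt{2\pi t^3}\;u_x(x_0,t).
\end{align*}
\end{enumerate}
Theorem~\ref{th:main} guarantees that the last step has a solution in
$\cE_T$.

\subsection{When hedging fails}

Suppose that \eqref{eq:crit} is false. By the open mapping theorem,
$\Re(w/t)$ is negative at some point of $D_T$. This point lies in $D_{T'}$
for all $T'<T$ close enough to $T$. Except for a discrete set of $T'$, $w$
has no zero on the circle $\pd D_{T'}$. Fix such a $T'$ and rename it $T$.
Now $L$ and $U$ are holomorphic near the closed disc $\overline{D_T}$. We
assume that the corridor is hedgeable at $T$, and derive a contradiction.
As in H\"ormander's work on equations without solutions~\cite{H60}, we
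violate an estimate supplied by the closed graph theorem.

First, $w$ has no zero in $D_T$. At such a zero, Eq.~\eqref{eq:hedge} for
the claim $(0,0,1)$ would give $0=1$. So $\theta$ is defined near
$\overline{D_T}$.

\paragraph{A minimum away from maturity.}
Define $\arg W=\arg z+\arg w$, with $\arg w(0)=0$. This is a bounded
harmonic function on $\Re z>1/T$, and somewhere its modulus exceeds
$\pi/2$. Let $\alpha(s)$ be its boundary value at $z=1/T+is$. The function
$\alpha$ is odd and real analytic, and tends to $-\pi/2$ as $s\to-\infty$.
By the maximum principle and oddness, it exceeds $\pi/2$ somewhere. So
there is a point $s_*$ at which $\alpha-\pi/2$ changes sign from negative
to positive.

From $d\theta/dz=-W^{-2}$ we get, on the boundary line,
\[
\frac{\pd\Re\theta}{\pd s}=-\frac{\sin2\alpha}{|W|^2},\qquad
\frac{\pd\Re\theta}{\pd\Re z}=-\frac{\cos2\alpha}{|W|^2}.
\]
At $s_*$ the first derivative changes sign from negative to positive, and
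the second is positive. Hence $\Re\theta$, restricted to
$\overline{D_T}$, has a strict local minimum at the boundary point
$p=(1/T+is_*)^{-1}\ne0$.

Choose a small neighbourhood $Q$ of $p$, with $0\notin\overline Q$, which
$\theta$ maps conformally onto a disc. We may assume that
$\Re\theta>\Re\theta(p)$ on $\overline{D_T}\cap\overline Q$ except at $p$.
Choose $t_0\in Q$ with $\Re\theta(t_0)<\Re\theta(p)$. Choose
$t_1\in D_T\cap Q$ so close to $p$ that $\Re\theta>\Re\theta(t_1)$ on
$\overline{D_T}\cap\pd Q$. By compactness there is an open disc
$\Omega\supset\overline{D_T}$, on which $L$ and $U$ are holomorphic, such
that
\[
\Omega\cap Q\subset Q(t_0),\qquad
\Re\theta>\Re\theta(t_1)\ \text{ on }\ \overline\Omega\cap\pd Q .
\]
Then $\Omega$ is the union of the two open sets
\[
\Omega_1=\Omega\cap Q,\qquad
\Omega_2=\Omega\setminus\{t\in Q:\ \Re\theta(t)\le\Re\theta(t_1)\}.
\]
We have $t_1\in\Omega_1$, $0\in\Omega_2$ and
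$\Omega_1\cap\Omega_2\subset Q(t_1)$.

\paragraph{Solutions concentrated near the minimum.}
Since $R(t_1,t_0)$ is injective, its range has infinite dimension. So we
can find solutions $v_n=R(\cdot,t_0)h_n$ for which the vectors $v_n(t_1)$
are orthonormal. By Lemma~\ref{le:ext} they come from caloric functions
$u_n$ on $\C\times Q(t_0)$, which vanish on both barriers.

On $Q(t_1)$ we have $v_n(t)=R(t,t_1)v_n(t_1)$. These functions are
uniformly bounded, and tend to zero at each $t$ because $R(t,t_1)$ is
compact. By Vitali's theorem the convergence is locally uniform, and by
Eq.~\eqref{eq:flat} it holds in $H^2$. Lemma~\ref{le:side} now gives
$u_n\to0$ on $\C\times Q(t_1)$. Here and below, convergence of holomorphic
functions is locally uniform.

\paragraph{Extending them to the disc.}
Every holomorphic function on $\Omega_1\cap\Omega_2$ is a difference
$e_2-e_1$, with $e_j$ holomorphic on $\Omega_j$
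\cite[Theorem~1.4.5]{H90}. By the open mapping theorem for Fr\'echet
spaces, a sequence tending to zero can be split into sequences tending to
zero. Apply this to $\pd_xu_n(L(t),t)=e_{2,n}-e_{1,n}$. The function
\[
p_n=\begin{cases}
\pd_xu_n(L(t),t)+e_{1,n}&\text{on }\Omega_1,\\
e_{2,n}&\text{on }\Omega_2
\end{cases}
\]
is then holomorphic on $\Omega$. Let $u_n^L$ be the caloric function on
$\C\times\Omega$ with value $0$ and derivative $p_n$ on the lower barrier.
By Lemma~\ref{le:side},
\begin{equation}
\label{eq:glue}
u_n^L-u_n\to0\ \text{ on }\C\times\Omega_1,\qquad
u_n^L\to0\ \text{ on }\C\times\Omega_2 .
\end{equation}
The same construction on the upper barrier gives functions $u_n^U$, which
vanish on that barrier and also satisfy \eqref{eq:glue}. Therefore
$u_n^L-u_n^U\to0$ on all of $\C\times\Omega$.

Apply Lemma~\ref{le:euro}(ii) with two constant curves. It gives payoffs
$g_n,k_n\in\cE_T$ with
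\[
u_n^L=u_{g_n},\qquad u_n^L-u_n^U=u_{k_n},\qquad k_n\to0\ \text{ in }\cE_T .
\]
Let $f_n$ be the restriction of $g_n=u_n^L(\cdot,0)$ to $(L(0),U(0))$.
Since $0\in\Omega_2$, we have $f_n\to0$. By construction, $g_n$ is the
static hedge of the claim $(f_n,0,k_n)$.

We assumed that every claim has a hedge, and hedges are unique. So the map
from claims to hedges is linear. Its graph is closed, hence it is
continuous. Thus $g_n\to0$ in $\cE_T$, and $u_n^L(\cdot,t_1)\to0$. By
\eqref{eq:glue} also $u_n(\cdot,t_1)\to0$. This contradicts
$\|v_n(t_1)\|=1$, and Theorem~\ref{th:main} is proved.

\section{Rebates, knock-outs and examples}
\label{sec:knock}

\subsection{Rebates}

Suppose that the contract pays $\rho(t)P$ at the first touch, if this is a
touch of the lower barrier, and that $\rho$ is regular.
Lemma~\ref{le:side} gives a caloric function with data $(\rho,0)$ on $L$.
It is holomorphic at $t=0$ as well as on $D_T$, so by
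Lemma~\ref{le:euro}(ii) it equals $u_{g_L}$ for some $g_L\in\cE_T$. The
upper barrier is treated in the same way. Hence, under \eqref{eq:crit},
arbitrary regular rebates on the two barriers can be hedged statically.
These include the exponential rebates of Ref.~\cite{HN}.

\subsection{Plain knock-outs}

The negative half of Theorem~\ref{th:main} says that some claim has no
hedge. In two situations we can say the same of the standard contracts.

\begin{theorem}
\label{th:ko}
Let $L$ and $U$ be regular, and let the knock-out $(f,0,0)$ have a static
hedge $g\in\cE_T$.
\begin{enumerate}
\item[(i)] If $w$ has a zero in $D_T$, then $f=0$.
\item[(ii)] If $w(0)+Tw'(0)<0$, then $f$ agrees a.e.\ with an entire
function that vanishes at $L(0)$ and $U(0)$.
\end{enumerate}
In both cases the double no-touch has no static hedge, and neither has any
double knock-out call or put with nonzero payoff.
\end{theorem}

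In the first case the barriers meet at a complex time. In the second case
their tangents at maturity meet before the horizon.

To prove (i), let $L(t_0)=U(t_0)=x_0$ with $t_0\in D_T$, and suppose that
$f\ne0$. The function $u_g$ is not identically zero, and it vanishes on
two distinct curves. Near $(x_0,t_0)$ it is therefore divisible by
$(x-L(t))(x-U(t))$. Give $x-x_0$ weight one and $t-t_0$ weight two. The
part of lowest weight in the Taylor series of $u_g$ is a nonzero caloric
polynomial, and it is divisible by $(x-x_0)^2$. But then its value and
derivative vanish on the line $x=x_0$, which contradicts
Lemma~\ref{le:side}.

To prove (ii), write $w_0=w(0)$ and $w_1=w'(0)$. Near $t=0$ we have
\[
\frac1t=\frac1{w_0^2\,\theta}-\frac{w_1}{w_0}+O(\theta),
\qquad -\frac{w_1}{w_0}>\frac1T .
\]
Let $Q$ be the neighbourhood $|\theta|<r$ of $0$. For small $r$, every
nonzero point of $Q$ with $\Re\theta\ge0$ lies in $D_T$. So a small
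$\theta$-disc around $ir/2$ lies in $D_T\cap Q$. It contains a point $t_0$
with $\Re\theta(t_0)<0$.

Let $v$ be the straightened form of $u_g$. On the part of the small disc
that lies in $Q(t_0)$ we have $v=R(\cdot,t_0)v(t_0)$. By the identity
theorem this holds on the whole half $\Re\theta>0$ of $Q$. But the
right-hand side is holomorphic on $Q(t_0)$, which contains $0$. By
Lemma~\ref{le:ext}, its value at $t=0$ is an entire function of $y$, and
this function vanishes at $y=0$ and $y=1$. It is the straightened form of
$f$, which proves (ii).

\subsection{Examples}

Apart from the first example, the lower barrier $L$ is an arbitrary real
entire function, and $U=L+w$.

\paragraph{Term structures.}
Take two barriers that are flat in cash terms, with deterministic interest
rates, dividends and volatility. Let $c(t)$ be the carry accumulated over
the remaining life, as a function of the remaining variance. Then
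$L(t)=\text{const}+c(t)-\half t$ and $w$ is constant, so \eqref{eq:crit}
holds. Every corridor claim has a static hedge as soon as $c$ is regular.
For constant volatility, and rate curves that are sums of polynomials
times exponentials, this covers all maturities.

\paragraph{Quadratic width.}
For $w=w_0+w_1t+w_2t^2$ we have
\[
\Re\frac wt=w_0\Re z+w_1+w_2\Re t,\qquad
\Re z>\frac1T,\quad 0<\Re t<T .
\]
If $w_2\le0$, this exceeds $w(T)/T$. So every claim has a hedge for as
long as the corridor is open. The case $w_2=0$ with affine $L$ is that of
Refs.~\cite{HN,KI}. If $w_2>0$, condition \eqref{eq:crit} holds whenever
$w_0+w_1T\ge0$, and otherwise Theorem~\ref{th:ko}(ii) applies. For $w_1<0$
the exact horizon is therefore
\[
T_*=w_0/|w_1| .
\]
This holds both for the class of all claims and for each standard
knock-out. It holds even when $w_1^2<4w_0w_2$, so that the barriers never
meet.

\paragraph{Polynomial width.}
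The discs $D_T$ fill the right half-plane. If $w$ has degree $d\ge3$, the
leading term of $w/t$ has degree at least two, and its real part is
negative on some ray in that half-plane. Together with the previous
example this shows that \emph{a corridor of polynomial width is hedgeable
at all horizons if and only if $w=w_0+w_1t+w_2t^2$ with $w_1,w_2\ge0$}.

\paragraph{A widening corridor.}
Let $w=1+t^3$ and $z=r+is$. Then
\[
\Re\frac wt=r+\frac{r^2-s^2}{(r^2+s^2)^2}
=r-\frac1{8r^2}+\frac{(3r^2-s^2)^2}{8r^2(r^2+s^2)^2},
\]
which is positive for $r>\frac12$. So every claim has a hedge for $T\le2$.
On the other hand, $w$ vanishes at $t=e^{\pm i\pi/3}$, where $r=\frac12$.
By Theorem~\ref{th:ko}(i), no nonzero knock-out has a hedge for $T>2$.
Nothing special happens to the real barriers at $t=2$.

\section{Discussion and outlook}

The double barrier formulae of Refs.~\cite{HN,KI} rest on a reflection
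symmetry, but the static hedge that they describe does not. For regular
barriers its existence is decided by the single function $w(t)/t$. The
hedge then covers knock-outs, knock-ins, first-touch claims and rebates
alike.

Some questions remain. We have assumed that the barriers are regular. Some
analyticity cannot be avoided: if a double no-touch with $C^2$ barriers
has a static hedge, Hopf's lemma gives $\pd_xu_g\ne0$ on the barriers, and
the implicit function theorem makes them real analytic on $(0,T)$. We have
not shown that they must extend to the whole disc.

For knock-outs alone, condition \eqref{eq:crit} is sufficient, but we have
proved it sharp only when Theorem~\ref{th:ko} applies. In general the
claim that fails in Theorem~\ref{th:main} may have a payoff $g_U$ of
Gaussian growth, and knock-outs might be hedgeable for longer.

Finally, our hedges are signed payoffs. It would be interesting to combine
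the criterion with the positivity that is required of the images in
Refs.~\cite{Ler,CHK}.

\end{document}
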